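\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cA{{\cal A}}
\def\cF{{\cal F}}
\def\bcF{\bar{\cal F}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\ve{\varepsilon}
\def\no#1{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Null vectors for form factors in the sinh-Gordon model, determinant formula and $t=-q$ Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the free field construction of sinh-Gordon form factors, Lashkevich and Pugai obtained singular vectors from screening operators and proved them to be proportional to rectangular Macdonald polynomials at $t=-q$. We prove that there are no other singular vectors, and we determine all linear relations between the chiral descendant operators, for every exponential field and every $q$ that is not a root of unity. Relations occur only at the Kac points. At a point with minimal Kac label $(m,n)$ the level $L$ relations form a space of dimension $p(L-mn)$, which we describe explicitly. For odd $n$ it is larger than the space found by these authors. The proof goes through a determinant formula that holds for all $q$. We also compute the proportionality constant, extend the integral representation to arbitrary partitions, prove the conjecture on the rank of the double screening operator, and correct the conjecture on the cohomology of the single one. At roots of unity the dimension formula is shown to fail in general.
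\end{abstract}

\section{Introduction}

The local operators of a massive integrable field theory can be described as perturbed conformal fields, or as solutions to the form factor axioms~\cite{Smirnov}. A basic test of the equivalence of the two descriptions is the count of null vectors. On the conformal side the answer is classical. For generic central charge the singular vector in the Verma module with the Kac label $(m,n)$ generates $p(L-mn)$ null vectors at level $L$, where $p$ is the partition function, and there are no others. On the bootstrap side a null vector is a combination of descendants all of whose form factors vanish. Such combinations can often be constructed. It is harder to prove that a given list is complete.

For the soliton form factors of the restricted sine-Gordon model, Babelon, Bernard and Smirnov~\cite{BBS} generated null vectors by two operators, one linear and one quadratic in free fermions. They showed that the quotient by these vectors has the Virasoro character. This construction was later related to the fermionic basis of the sine-Gordon model~\cite{JMS}. In the $SU(2)$ Thirring model a similar identification of the chiral space was made in~\cite{Nakayashiki}, assuming that no further relations exist.

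For the sinh-Gordon model Feigin and Lashkevich~\cite{FL} labeled the chiral descendants of an exponential field $V_a$ by the elements of a polynomial algebra $\cA$. They proved these operators to be linearly independent for generic $a$. Lashkevich and Pugai~\cite{LP} introduced screening operators $Q^{(s)}$ at the Kac points $a=a_{mn}$ and used them to produce null vectors. Their main theorem states that $Q^{(s)}$ maps the vacuum to some multiple of a rectangular Macdonald polynomial with $t=-q$. It is a version of the results of~\cite{MY,SKAO} on the Virasoro algebra and its deformation. They left open whether the Kac points are the only degenerate ones, and stated two conjectures on the screening operators. The screening operators were subsequently applied to resonance identities and to reduced models~\cite{LP2,LP3}. To our knowledge the space of all null vectors has not been determined.

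Here we determine it for every $a$ and every $q$ that is not a root of unity (Theorem~\ref{th:null}). It vanishes off the Kac points and has dimension $p(L-mn)$ at each of them, with $(m,n)$ the minimal label of the point. For even $n$ the null vectors of~\cite{LP} are complete. For odd $n$ a second family is needed, as in~\cite{BBS}; it first contributes at level $(m+1)(n+1)$. We also strengthen the theorem of~\cite{LP} itself (Theorem~\ref{th:mac}). The rectangular Macdonald polynomials are the only singular vectors, the constant is an explicit nonzero product, and the integral representation extends to all partitions. The two conjectures are settled in Theorem~\ref{th:rank}.

We compare the zeros of a determinant with its degree. This is the usual way to prove Kac formulas, and it was used for the deformed Virasoro and Ding--Iohara--Miki algebras in~\cite{BP,Ohkubo}. The determinant of Ohkubo~\cite{Ohkubo} has its zeros at the same Kac points as ours. But at $t=-q$ infinitely many families of zeros merge at each point, so that the determinant alone does not give the number of null vectors. To get this number we bound the order of vanishing of the form factors on the image of each $Q^{(s)}$, in the spirit of the Jantzen filtration~\cite{Jantzen}. The bounds turn out to exhaust the degree. The fermionic language and the use of two families of null vectors follow~\cite{BBS}.

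The plan is as follows. Section~\ref{sec:ff} fixes the notation. In Section~\ref{sec:scr} we rewrite the screening operators in terms of fermions and find their rank and cohomology. The determinant and the null vectors are obtained in Section~\ref{sec:null}, and Section~\ref{sec:mac} deals with the Macdonald polynomials. Section~\ref{sec:appl} treats operators with both chiralities, the unit operator, and roots of unity.

\section{Chiral form factors and free fields}
\label{sec:ff}

Let $b$ be the sinh-Gordon coupling, $r=(1+b^2)^{-1}$ and $q=\e^{-\i\pi r}$. The arguments below are algebraic, so $q$ may be any nonzero complex number, with a fixed square root. \emph{Unless otherwise stated, $q$ is not a root of unity.} For real $b$ this means that $b^2$ is irrational. The field $V_a=\e^{\alpha\varphi}$, where $a=\frac12-\frac\alpha{b+b^{-1}}$, will be labeled by $u=\e^{2\pi\i a}$.

Let $\cA=\C[c_1,c_2,\ldots]$ be graded by the level, $\deg c_k=k$. Then $\dim\cA_L=p(L)$, and we put $p(L)=0$ for $L<0$. For $h\in\cA$ and $X=(x_1,\ldots,x_N)$ define
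\begin{equation}
J^h_u(X)=\sum_{X=X_-\sqcup X_+}u^{\#X_-}\,h(X_-|X_+)\prod_{x\in X_-,\,x'\in X_+}f\Bigl(\frac x{x'}\Bigr),
\qquad f(z)=\frac{(z+q)(z-q^{-1})}{z^2-1}.
\label{J}
\end{equation}
Here $h(X_-|X_+)$ is the result of the substitution $c_k\mapsto\sum_{x\in X_-}x^k-\sum_{x'\in X_+}(-x')^k$. Up to factors independent of $h$, these functions are the form factors of the chiral operator $V_a^h$ of~\cite{FL,LP}, where $c_k$ is written as $c_{-k}$. Our object is the graded space of \emph{null vectors}
$$
\cK(u)=\{h\in\cA\mid J^h_u(X)=0\text{ for all $N\ge0$ and all $X$}\}.
$$
The Kac points $a_{mn}=\frac12(rm+(1-r)n)$ correspond to
\begin{equation}
u_{mn}=(-1)^nq^{n-m},\qquad m,n\ge1.
\label{umn}
\end{equation}
They fill the set $\pm q^\Z$. The value $u_{mn}$ determines $n-m$ and the parity of $n$. Hence the labels of one point form a chain $(m+2k,n+2k)$, $k\ge0$. Its first member has $\min(m,n)\le2$ and will be called \emph{minimal}.

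Recall the free field realization of (\ref{J}) from~\cite{FL,LP}. The generators $d^\pm_k$, $k\ne0$, satisfy
$$
[d^\pm_k,d^\pm_l]=0,\qquad[d^+_k,d^-_l]=kA_k\delta_{k+l,0},\qquad
A_k=(q^{k/2}-q^{-k/2})(q^{k/2}-(-1)^kq^{-k/2}).
$$
The Fock spaces $\cF$ and $\bcF$ are generated from $\langle1|$ and $|1\rangle$, where $\langle1|d^\pm_{-k}=0$ and $d^\pm_k|1\rangle=0$ for $k>0$. Put
$$
\lambda_\pm(x)=\exp\sum_{k\ne0}\frac{d^\pm_kx^{-k}}k,\qquad
t_u(x)=\lambda_+(x)+u\lambda_-(x)=\sum_kt_kx^{-k}.
$$
Embed $\cA$ in $\cF$ by substituting $(d^-_k-d^+_k)/A_k$ for $c_k$ and applying the result to $\langle1|$. The image of $h$ is denoted by $\langle h|$. Moving $c_k$ to the right through $\lambda_-(x)$ adds $x^k$ to it, and moving it through $\lambda_+(x)$ adds $-(-x)^k$. By Wick's theorem the expansion of (\ref{J}) in the region $|x_1|\gg\cdots\gg|x_N|$ is
\begin{equation}
J^h_u(X)=\langle h|t_u(x_1)\cdots t_u(x_N)|1\rangle.
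\label{Jff}
\end{equation}

We need two more facts from~\cite[Sect.~2]{LP}, which concern the modes $s_k$ of the current $\no{\lambda_-(x)\lambda_+(-x)}$. The commutator $[t_k,t_l]$ is a multiple of $s_{k+l}$. The subspace $\cA\subset\cF$ consists of the vectors annihilated by all $s_{-k}$, $k>0$. Accordingly, a \emph{singular vector} is a nonzero homogeneous $h\in\cA$ of positive level such that $\langle h|t_{-k}=0$ for all $k>0$.

\section{Screening operators and free fermions}
\label{sec:scr}

We use the screening current of~\cite{LP} without its zero mode:
$$
\beta_k=\frac{d^-_k-d^+_k}{q^{k/2}-q^{-k/2}},\qquad
[\beta_k,\beta_l]=k(1+(-1)^k)\delta_{k+l,0},\qquad
S(z)=\no{\exp\sum_{k\ne0}\frac{\beta_kz^{-k}}k}=\sum_kS_kz^{-k}.
$$
Comparison of the exponents shows that $\no{S(q^{-1/2}x)\lambda_+(x)}=\no{S(q^{1/2}x)\lambda_-(x)}$. Call this operator $\sigma(x)$. Wick's theorem gives
\begin{equation}
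\begin{gathered}
S(z')S(z)=\Bigl(1-\frac{z^2}{z'^2}\Bigr)\no{S(z')S(z)},\qquad
S(z)\lambda_\pm(x)=\frac{z+q^{\pm1/2}x}{z-q^{\mp1/2}x}\,\no{S(z)\lambda_\pm(x)},\\
S(z)\sigma(x)=\frac{x^2}{z^2}\sigma(x)S(z)=\Bigl(1+\frac{q^{1/2}x}z\Bigr)\Bigl(1+\frac{q^{-1/2}x}z\Bigr)\no{S(z)\sigma(x)}.
\end{gathered}
\label{ope}
\end{equation}
The second product is expanded in $x/z$, and $-q^{\pm1}\lambda_\pm(x)S(z)$ is the same expression expanded in $z/x$. The difference of the two expansions is a delta function at the pole. Therefore
\begin{equation}
\begin{gathered}
S_kS_l=-S_{l+2}S_{k-2},\qquad S_k\sigma(x)=x^2\sigma(x)S_{k-2},\qquad\sigma(x)S(-q^{\pm1/2}x)=0,\\
S_kt_u(x)=-q\,t_{u/q^2}(x)S_k+(1+q)x^k\bigl(q^{-k/2}+uq^{k/2-1}\bigr)\sigma(x).
\end{gathered}
\label{modes}
\end{equation}

It is convenient to absorb the shifts in these relations. Fix an integer $\nu_0$ and a parameter $w$. For each $\nu\in\nu_0+2\Z$ take copies $\cA^\nu\subset\cF^\nu$ and $\bcF^\nu$ of our spaces. The \emph{charge} $\nu$ is $n-m$ in the notation of~\cite{LP}. With $\theta_\nu=(-q)^{(\nu_0-\nu)/2}$, define on $\bcF^\nu$
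$$
T(x)=\theta_\nu t_{wq^\nu}(x),\qquad
\chi_i=S_{i-\nu+1},\qquad
\rho(x)=\theta_\nu(1+q)q^{(\nu-1)/2}x^{1-\nu}\sigma(x).
$$
The operator $T$ preserves the charge. The operators $\chi_i$ and $\rho$ map $\bcF^\nu$ to $\bcF^{\nu-2}$, and by the right action $\cF^{\nu-2}$ to $\cF^\nu$. Relations (\ref{modes}) become
\begin{gather}
\chi_i\chi_l=-\chi_l\chi_i,\qquad\chi_i\rho(x)=-\rho(x)\chi_i,\qquad
[\chi_i,T(x)]=(q^{-i/2}+wq^{i/2})x^i\rho(x),
\label{chi}\\
\sum_{i\in\Z}(-1)^iq^{\pm i/2}x^{-i}\rho(x)\chi_i=0.
\label{rhozero}
\end{gather}
Sums of this kind have finitely many terms in each matrix element, because $\chi_i$ kills a given ket for $i\gg0$ and a given bra for $i\ll0$.

Fix a sign $w_0=\pm1$, which is $(-1)^n$ in~\cite{LP}. The screening operators of that paper are
\begin{equation}
\begin{gathered}
\Sigma=\chi_0,\qquad W=\sum_{k\ge1}F_k\chi_{-k}\chi_k,\qquad
F_k=(-1)^{k-1}\frac{q^k-w_0}{q^k+w_0},\\
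Q^{(2j)}=W^j,\qquad Q^{(2j+1)}=\Sigma W^j.
\end{gathered}
\label{Q}
\end{equation}
All $F_k$ with $k\ne0$ are finite and nonzero, and $F_{-k}=-F_k$. By (\ref{chi}) we have $\Sigma^2=0$, and $W$ commutes with $\rho(x)$ and with every $\chi_i$. The right action of $\chi_i$ raises the \emph{energy} $L+\nu^2/4$ by $i$. So the screening operators preserve the energy, and $Q^{(s)}$ maps $\cF^{\nu-2s}_{L-s(s-\nu)}$ to $\cF^\nu_L$. We allow both parities of $s$ for either sign $w_0$.

\begin{theorem}
\label{th:rank}
The right action of the screening operators has the following properties.

{\rm(a)} The maps $W^j:\cF^\nu\to\cF^{\nu+4j}$ and $W^j:\cA^\nu\to\cA^{\nu+4j}$ are injective if $\nu+2j\le0$, and surjective if $\nu+2j\ge0$.

{\rm(b)} The cohomology of $\Sigma$ at $\cF^\nu$ is zero for $\nu\ne0$. For $\nu=0$ its level generating function is $\prod_{k\ge1}(1-x^{2k})^{-1}$.

{\rm(c)} The cohomology of $\Sigma$ at $\cA^\nu$ is zero if $\nu$ is odd or negative. For $\nu=2j\ge0$ its level generating function is $\prod_{k=1}^j(1-x^{2k})^{-1}$.
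\end{theorem}

To prove this, put $v_k=d^-_k+d^+_k$. Then $\cF=\C[\beta_k,v_k]_{k>0}$ and $\cA=\C[\beta_k]_{k>0}$. For even $k>0$ the operator $\beta_{-k}$ acts as $2k\,\partial/\partial\beta_k$. For odd $k>0$ it acts as a nonzero multiple of $\partial/\partial v_k$. In particular, the $\chi_i$ preserve $\bigoplus_\nu\cA^\nu$. We have
$$
S(z)=S^{\rm ev}(z)\exp\sum_{k\text{ odd}}\frac{\beta_kz^{-k}}k.
$$
The odd $\beta_k$ commute with each other and with $S^{\rm ev}(z)$. The factor $S^{\rm ev}(z)$ is the standard fermionic vertex operator in the variable $z^2$, built from the bosons $\beta_{2k}/2$.

Let $\psi_i=S^{\rm ev}_{i-\nu+1}$ for $i\in\nu_0+1+2\Z$. By the boson--fermion correspondence~\cite[Lecture~5]{KR}, the sum over $\nu$ of the spaces $\C[\beta_2,\beta_4,\ldots]$ has a semi-infinite wedge basis. It is labeled by the subsets $I\subset\nu_0+1+2\Z$ that contain all sufficiently negative elements and no sufficiently large ones. The operator $\psi_i$ adds $i$ to $I$, with the usual sign, and gives zero if $i\in I$. The vacuum of charge $\nu$ is $I=\{i\le\nu-1\}$.

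Define the \emph{degree} of a monomial as its degree in the odd $\beta_k$ minus its degree in the odd $v_k$. Every $\beta_k$ with odd $k$, of either sign, raises the degree by one. Hence
\begin{equation}
\chi_i=\psi_i+\cdots\quad(i\equiv\nu_0+1\bmod2),\qquad
\chi_i=\sum_{k\text{ odd}}\frac{\psi_{i-k}\beta_k}k+\cdots\quad(i\equiv\nu_0\bmod2),
\label{leading}
\end{equation}
where the omitted terms raise the degree further. At fixed energy the sum over all charges is finite-dimensional, so the degree filtration is finite.

The degree preserving part of $W$ is $W_0=\sum F_k\psi_{-k}\psi_k$, summed over positive $k\equiv\nu_0+1\bmod2$. Consider one pair $\{-k,k\}$. Since $F_k\ne0$, its empty and full states form an $sl_2$ doublet with the raising operator $F_k\psi_{-k}\psi_k$. The two half-filled states are singlets. For each $I$ almost all pairs are half-filled. Thus $W_0$ is the raising operator on a direct sum of finite-dimensional $sl_2$ modules. The weight of $I$ is
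$$
H=\#\{k>0\mid k\in I\}-\#\{k>0\mid-k\notin I\},
$$
where $k$ runs over the same parity class. On weight $H$ the power $W_0^j$ is injective if $H+j\le0$, and maps onto weight $H+2j$ if $H+j\ge0$. For even $\nu$ we have $H=\nu/2$. For odd $\nu$ we have $H=(\nu-1)/2$ if $0\in I$ and $H=(\nu+1)/2$ otherwise, and $W_0$ preserves this alternative. In both cases $W_0^j$ has the properties stated in (a). They pass from the associated graded map $W_0^j$ to the filtered map $W^j$.

For odd $\nu$ the leading part of $\Sigma$ is $\psi_0$. It is acyclic, and hence so is $\Sigma$. For even $\nu$ the leading part is $\sum_{k\text{ odd}}\psi_{-k}\beta_k/k$, which is the differential of a tensor product of two-term complexes. Let $k>0$ be odd. The term $\psi_{-k}\beta_k$ gives the multiplication by $\beta_k$ on $\C[\beta_k]$. Its cohomology is spanned by the constant, with $-k\in I$. The term $\psi_k\beta_{-k}$ vanishes on $\cA$, and on $\cF$ it gives the derivative on $\C[v_k]$. The cohomology of the latter is spanned by the constant, with $k\notin I$.

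So the cohomology of the leading part lies in degree zero. The higher differentials of the spectral sequence raise the degree, and therefore vanish. On $\cF$ what remains is $I=\{i<0\}$ tensored with $\C[v_2,v_4,\ldots]$, which gives (b). On $\cA$ there remain all sets $I\supset\{i<0\}$. Such a set has charge $2j$ if it contains $j$ positive elements $i_1<\cdots<i_j$. Its level is then $\sum_l(i_l-2l+1)$. This gives (c) and completes the proof.

\medskip
\textbf{Remark 1.} The case $j=1$ of (a) is the maximal rank assertion of Conjecture~1 in~\cite{LP}. Part (b) proves their Conjecture~2 for the Fock spaces. For the $\cA$-subspaces that conjecture predicts no cohomology at $\nu=0$, and one class at each even level for even $\nu>0$. Part (c) corrects this: the vacuum survives at $\nu=0$, and there are more classes for $\nu\ge4$, for example two at $\nu=4$, $L=4$.

\section{Determinant formula and the space of null vectors}
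\label{sec:null}

Let $m,n\ge1$. Take $\nu_0=\nu=n-m$ and $w_0=(-1)^n$, so that $u_{mn}=w_0q^\nu$. Define a subspace of $\cA=\cA^\nu$ by
\begin{equation}
\cN_{mn}=\cA^{\nu-2n}Q^{(n)}+\cA^{\nu-2n-2}Q^{(n+1)}.
\label{N}
\end{equation}
The first summand is the space of null vectors found in~\cite{LP}. For even $n$ it contains the second one. Since $Q^{(s+2)}=WQ^{(s)}$, each Kac point carries a flag
\begin{equation}
\cN_{mn}\supset\cN_{m+2,n+2}\supset\cN_{m+4,n+4}\supset\cdots.
\label{flag}
\end{equation}

For a partition $\lambda$ of $L$ with $N$ parts and $h\in\cA_L$, let $M_\lambda(h;u)$ be the coefficient of $x_1^{\lambda_1}\cdots x_N^{\lambda_N}$ in the expansion of $J^h_u(X)$ in the region $|x_1|\gg\cdots\gg|x_N|$. With $c_\mu=c_{\mu_1}c_{\mu_2}\cdots$, put
$$
\Delta_L(u)=\det\bigl(M_\lambda(c_\mu;u)\bigr)_{|\lambda|=|\mu|=L}.
$$
By (\ref{J}) this is a polynomial in $u$ and $q^{\pm1}$. The goal of this section is the following pair of statements.

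\begin{theorem}
\label{th:det}
For every $q\ne0$, including roots of unity,
\begin{equation}
\Delta_L(u)=\Delta_L(0)\prod_{m,n\ge1}\Bigl(1-\frac u{u_{mn}}\Bigr)^{p(L-mn)},
\label{det}
\end{equation}
where $\Delta_L(0)$ is a nonzero number independent of $q$.
\end{theorem}

\begin{theorem}
\label{th:null}
Let $q$ not be a root of unity. If $u\notin\pm q^\Z$, then $\cK(u)=0$. If $u=u_{mn}$ with the minimal label $(m,n)$, then
\begin{equation}
\cK(u_{mn})=\cN_{mn},\qquad\dim\cK(u_{mn})_L=p(L-mn).
\label{main}
\end{equation}
Moreover, let $h\in\cN_{m+2k,n+2k}\setminus\cN_{m+2k+2,n+2k+2}$ be homogeneous. Then the family of functions $J^h_u(X)$, $N\ge0$, vanishes at $u=u_{mn}$ to order exactly $k+1$.
\end{theorem}

We need three lemmas. In the first two we move away from the Kac point by setting $w=w_0+\ve$, while the screening operators (\ref{Q}) stay fixed.

\begin{lemma}
\label{lem:comm}
There is an operator series $\tau(x)$, independent of $\ve$, such that for $s\ge1$
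\begin{equation}
[Q^{(s)},T(x)]=\alpha_s\rho(x)Q^{(s-1)}+\lfloor s/2\rfloor\,\ve\,\tau(x)Q^{(s-2)}.
\label{QT}
\end{equation}
Here $\alpha_s=1+w_0+\ve$ for odd $s$, and $\alpha_s=(1-w_0)s/2$ for even $s$. In particular, $\alpha_s$ is divisible by $\ve$ if $(-1)^s=w_0$.
\end{lemma}

Indeed, (\ref{chi}) gives $[\Sigma,T(x)]=(1+w)\rho(x)$ and
$$
[W,T(x)]=\sum_{k\ne0}F_k(q^{k/2}+wq^{-k/2})x^{-k}\rho(x)\chi_k.
$$
The numerical coefficient equals $(-1)^{k-1}(q^{k/2}-w_0q^{-k/2})+\ve F_kq^{-k/2}$. By (\ref{rhozero}) the first part would contribute zero if the term $k=0$ were included. Hence
$$
[W,T(x)]=(1-w_0)\rho(x)\Sigma+\ve\tau(x),\qquad
\tau(x)=\sum_{k\ne0}F_kq^{-k/2}x^{-k}\rho(x)\chi_k.
$$
Both $\rho(x)\Sigma$ and $\tau(x)$ commute with $W$ and $\Sigma$. The Leibniz rule and $\Sigma^2=0$ now give (\ref{QT}).

\begin{lemma}
\label{lem:order}
If $h\in\cN_{m+2k,n+2k}$ with $k\ge0$, then every coefficient of the expansion (\ref{Jff}) is divisible by $(u-u_{mn})^{k+1}$.
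\end{lemma}

Here $u=wq^\nu$, so that $\ve$ is proportional to $u-u_{mn}$. Put
$$
d(s)=\max\bigl(0,\,1+\lfloor(s-n)/2\rfloor\bigr).
$$
Let $\cM$ be the set of vectors $g\in\bcF^\nu[\ve]$ such that $Q^{(s)}g$ is divisible by $\ve^{d(s)}$ for all $s\ge0$. The vacuum belongs to $\cM$. Indeed, $d(s)>0$ only for $s\ge n$, and then $Q^{(s)}|1\rangle$ would have the negative level $-s(s-\nu)$.

The set $\cM$ is stable under the modes of $T(x)$. To see this, apply (\ref{QT}) to $g\in\cM$. The last term is divisible by $\ve^{d(s)}$, since $d(s-2)\ge d(s)-1$. The same holds for the term with $\alpha_s$: if $s-n$ is odd, then $d(s-1)=d(s)$, and if $s-n$ is even, then $d(s-1)\ge d(s)-1$ and $\ve$ divides $\alpha_s$.

Thus all coefficients of $T(x_1)\cdots T(x_N)|1\rangle$ lie in $\cM$. Since $d(n+2k)=d(n+2k+1)=k+1$, the lemma follows from (\ref{Jff}) and (\ref{N}).

\begin{lemma}
\label{lem:dim}
For all $m,n\ge1$ we have $\dim(\cN_{mn})_L\ge p(L-mn)$.
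\end{lemma}

Put $\nu'=\nu-2n=-m-n$ and $U=\cA^{\nu'}_{L-mn}$. For even $n$ the operator $Q^{(n)}=W^{n/2}$ is injective on $U$ by Theorem~\ref{th:rank}(a), because $\nu'+n<0$.

Now let $n=2j-1$, and let $Z$ be the kernel of $\Sigma$ on $U$. As $\nu'<0$, Theorem~\ref{th:rank}(c) gives $Z=U'\Sigma$, where $U'$ is the subspace of $\cA^{\nu'-2}$ of the same energy. Since $\nu'+2j=1-m\le0$, the operator $W^j$ is injective on $\cA^{\nu'}$, and $W^{j-1}$ is injective on $\cA^{\nu'+2}$. Apply $\Sigma$ to the space
$$
(\cN_{mn})_L=U\Sigma W^{j-1}+U'W^j.
$$
The kernel contains $U\Sigma W^{j-1}$, whose dimension is $\dim U-\dim Z$. The image is $ZW^j$, whose dimension is $\dim Z$. Hence $\dim(\cN_{mn})_L\ge\dim U$, as required.

\medskip
We turn to the theorems. As observed in~\cite{FL}, at $u=0$ the function $J^h_u(X)$ is the symmetric polynomial obtained from $h$ by the substitution $c_k\mapsto(-1)^{k-1}\sum_ix_i^k$. The numbers $M_\lambda(h;0)$ are its coefficients in the monomial basis. Hence $\Delta_L(0)$ is nonzero and independent of $q$.

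The degree of $M_\lambda(h;u)$ in $u$ is at most the number of parts $\ell(\lambda)$. There are $p(L-mn)$ partitions of $L$ in which the part $m$ occurs at least $n$ times. Therefore
\begin{equation}
\deg\Delta_L\le\sum_{|\lambda|=L}\ell(\lambda)=\sum_{m,n\ge1}p(L-mn).
\label{degree}
\end{equation}

Let $q$ not be a root of unity, and let $(m,n)$ be a minimal label. Choose a basis of $\cA_L$ adapted to the flag (\ref{flag}). If a basis vector lies in exactly $l$ members of the flag, its column is divisible by $(u-u_{mn})^l$, by Lemma~\ref{lem:order}. With Lemma~\ref{lem:dim} this gives
\begin{equation}
\mathop{\rm ord}_{u=u_{mn}}\Delta_L\ \ge\ \sum_{k\ge0}\dim(\cN_{m+2k,n+2k})_L\ \ge\ \sum_{k\ge0}p\bigl(L-(m+2k)(n+2k)\bigr).
\label{order}
\end{equation}
Sum this over all minimal labels. Every pair of positive integers occurs once on the right, so the total is the bound (\ref{degree}). Consequently $\Delta_L$ has no other zeros, and equality holds in (\ref{order}) and in Lemma~\ref{lem:dim}. This proves (\ref{det}) when $q$ is not a root of unity. Both sides are Laurent polynomials in $q$, so Theorem~\ref{th:det} follows.

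A null vector is annihilated by all $M_\lambda$. Hence $\cK(u)=0$ off the Kac points. At $u=u_{mn}$, divide each column by its factor $(u-u_{mn})^l$. By the equality in (\ref{order}), the resulting matrix is nonsingular at this point. The columns with $l=0$ have not been changed, and they correspond to a basis of a complement of $(\cN_{mn})_L$. So this complement contains no nonzero null vector. Since $\cN_{mn}\subset\cK(u_{mn})$ by Lemma~\ref{lem:order}, we obtain (\ref{main}). Finally, any $h$ as in the last assertion of Theorem~\ref{th:null} can be included in an adapted basis, and its divided column is nonzero at $u_{mn}$. This completes the proof.

\medskip
\textbf{Remark 2.} For odd $n$ the first summand in (\ref{N}) has dimension $p(L-mn)-\dim Z$ at level $L$. The space $Z$ first becomes nonzero at $L=(m+1)(n+1)$, where it is spanned by $\langle1|S_{m+n+1}$. So the second summand cannot be omitted. Its defining operator $Q^{(n+1)}$ does not commute with the current, which is why Lemma~\ref{lem:order} treats both parities of $s$ together.

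\textbf{Remark 3.} The proof also shows how to recover the operators lost at a Kac point. Divide the form factors of each adapted basis vector by $(u-u_{mn})^l$ and pass to the limit. The result is a set of $p(L)$ linearly independent operators.

\section{Singular vectors and the $t=-q$ Macdonald polynomials}
\label{sec:mac}

In this section the letter $t$ without a subscript stands for $-q$. As in~\cite{LP}, identify $\cA$ with the ring of symmetric functions by $p_k=(1-q^{-k})c_k$. A factor $1-q^it^j$ with $i,j\ge0$ and $i+j>0$ is nonzero. Hence the Macdonald functions $P_\lambda$ are defined at $t=-q$, form a basis, and satisfy the standard identities. We use the following four, all from~\cite[Ch.~VI]{Macdonald}; for the bosonic form of the first see~\cite{SKAO}.

\begin{itemize}
\item[(M1)] Let
$$
\eta(\zeta)=\sum_k\eta_k\zeta^{-k}=\exp\Bigl(\sum_{k>0}\frac{1-t^{-k}}kp_k\zeta^k\Bigr)\exp\Bigl(\sum_{k>0}(q^k-1)\zeta^{-k}\frac\partial{\partial p_k}\Bigr).
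$$
Then $\eta_0P_\lambda=e_\lambda P_\lambda$, where $e_\lambda=1+(t-1)\sum_i(q^{\lambda_i}-1)t^{-i}$.

\item[(M2)] We have $\partial P_\lambda/\partial p_1=\sum_\mu C_{\lambda\mu}P_\mu$, where $\mu$ is obtained from $\lambda$ by removing one box. By the Pieri rule each $C_{\lambda\mu}$ is a ratio of products of the above factors, so it is nonzero.

\item[(M3)] For $z=(z_1,\ldots,z_n)$,
$$
\Pi(z)\equiv\exp\sum_{k>0}\frac{1-t^k}{1-q^k}\,\frac{p_k}k\sum_iz_i^k=\sum_{\ell(\mu)\le n}b_\mu P_\mu\,P_\mu(z),
$$
with nonzero numbers $b_\mu$. Here $P_\mu\in\cA$, while $P_\mu(z)$ is the polynomial in $z$.

\item[(M4)] The functions $(z_1\cdots z_n)^mP_\mu(z^{-1})$, $m\ge1$, form a basis of the symmetric Laurent polynomials, once repetitions are removed. Let $[\phi]_0$ be the coefficient of $1$ in the expansion of $\phi$ in this basis. Then, for $\ell(\lambda),\ell(\mu)\le n$,
$$
b_\mu\bigl[P_\lambda(z)P_\mu(z^{-1})\bigr]_0=\delta_{\lambda\mu}B_{\lambda,n},\qquad
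B_{\lambda,n}=\prod_{(i,j)\in\lambda}\frac{1-q^{j-1}t^{n-i+1}}{1-q^jt^{n-i}}.
$$
\end{itemize}
For $0<q,t<1$ the last formula is Macdonald's constant term orthogonality and norm formula \cite[VI.9, (9.5) and Example~1]{Macdonald}. It is an identity of rational functions regular at $t=-q$, so it holds there as well.

Take $w_0=(-1)^n$ and $F(\zeta)=\sum_{k\ge1}F_k\zeta^k$. For a symmetric Laurent polynomial $\phi$ define
\begin{equation}
\cL_n[\phi]=\mathop{\rm CT}\Biggl(\phi(z)\prod_{1\le i<l\le n}\Bigl(\frac{z_i}{z_l}-\frac{z_l}{z_i}\Bigr)\prod_{i=1}^{\lfloor n/2\rfloor}F\Bigl(\frac{z_{2i}}{z_{2i-1}}\Bigr)\Biggr).
\label{Ln}
\end{equation}
The constant term CT is a finite sum, so no convergence condition on $q$ is involved. Finally, put
\begin{equation}
\kappa_{2j}=j!\prod_{i=1}^j\frac{q^{2i-1}-1}{q^{2i-1}+1},\qquad
\kappa_{2j+1}=j!\prod_{i=1}^j\frac{q^{2i}+1}{q^{2i}-1}.
\label{kappa}
\end{equation}
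We write $(m^n)$ for the partition with $n$ rows of length $m$.

\begin{theorem}
\label{th:mac}
Let $q$ not be a root of unity.

{\rm(a)} A singular vector of level $L$ exists if and only if $u=u_{mn}$ for some $m,n\ge1$ with $mn=L$. It is then a multiple of $P_{(m^n)}$.

{\rm(b)} For the vacuum of charge $-m-n$ and $w_0=(-1)^n$,
$$
\langle1|Q^{(n)}=(-q^{1/2})^{mn}\kappa_nB_{(m^n),n}\,\langle P_{(m^n)}|\ne0.
$$

{\rm(c)} For every partition $\lambda$ with at most $n$ rows,
\begin{equation}
\cL_n\bigl[P_\lambda(z)\Pi(z^{-1})\bigr]=\kappa_nB_{\lambda,n}P_\lambda.
\label{all}
\end{equation}
\end{theorem}

We first prove the necessity and uniqueness in (a). Following~\cite{SKAO,LP}, multiply the current by the series $\Psi(z)=\exp(-\sum_{k>0}d^+_kz^{-k}/k)=1+O(z^{-1})$. Since $A_kc_k=(q^k-(-1)^k)p_k$, the vector $\langle h|t_u(z)\Psi(z)$ corresponds to the element
\begin{equation}
h\big|_{c_k\to c_k-(-z)^k}+u\,\eta(q/z)h.
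\label{tPsi}
\end{equation}
For singular $h$ this series has no positive powers of $z$, and its constant term is $\langle h|t_0$. So $t_0$ acts on $h$ as $1+u\eta_0$. The vector $\langle h|t_0$ is singular or zero, because $[t_0,t_{-k}]$ is a multiple of $s_{-k}$. Hence the singular vectors of level $L$ span a space invariant under the diagonalizable operator $\eta_0$. It suffices to consider its eigenvectors.

Let $h=\sum h_\lambda P_\lambda$ be one of them. The coefficient of $z$ in (\ref{tPsi}) gives
$$
\Bigl((q-1)\frac\partial{\partial p_1}+u\eta_1\Bigr)h=0.
$$
By (M1) we have $(1-t^{-1})\eta_1=[\partial/\partial p_1,\eta_0]$. If $\lambda$ is obtained from $\mu$ by adding a box in row $i$ and column $j$, then
\begin{equation}
\frac{e_\lambda-e_\mu}{1-t^{-1}}=(q-1)q^{j-1}t^{1-i}=-\frac{q-1}{u_{ji}}.
\label{content}
\end{equation}
By (M2) the coefficient of $P_\mu$ in our equation is therefore
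$$
(q-1)\sum_{\lambda=\mu+(i,j)}h_\lambda C_{\lambda\mu}\Bigl(1-\frac u{u_{ji}}\Bigr)=0.
$$
Different boxes addable to $\mu$ lie on different diagonals, so they have different values of $u_{ji}$. By (\ref{content}) the corresponding $e_\lambda$ are distinct, and at most one of the $h_\lambda$ in the sum is nonzero. It follows that $u=u_{ji}$ for every removable box $(i,j)$ of every $\lambda$ with $h_\lambda\ne0$. Removable boxes also lie on different diagonals, so $\lambda$ has only one of them. Thus $\lambda=(m^n)$ with $u=u_{mn}$ and $mn=L$. These two conditions determine $m$ and $n$.

Next we compute $\langle1|Q^{(n)}$ for the vacuum of charge $-m-n$, allowing $m\ge0$. For $k>0$ we have $\beta_k=(-q^{1/2})^k\frac{1-t^k}{1-q^k}p_k$. So (\ref{ope}) gives
$$
\langle1|S(z_1)\cdots S(z_n)=\prod_{i<l}\Bigl(1-\frac{z_l^2}{z_i^2}\Bigr)\bigl\langle\Pi(-q^{1/2}z^{-1})\bigr|.
$$
For odd $n$ place $\Sigma$ last in $Q^{(n)}$. In the $i$th position of the product, $\chi_k$ is $S_{k+m+n+1-2i}$. As $\prod_iz_i^{n+1-2i}=\prod_{i<l}z_i/z_l$, we obtain
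\begin{equation}
\langle1|Q^{(n)}=(-q^{1/2})^{mn}\bigl\langle\cL_n\bigl[(z_1\cdots z_n)^m\Pi(z^{-1})\bigr]\bigr|.
\label{QL}
\end{equation}

For $m=0$ both vacua have level zero, so only the leading terms $\psi_i$ of (\ref{leading}) contribute. The operator $Q^{(n)}$ must fill the positions $-n+1,-n+3,\ldots,n-1$, and the product of the $\psi_i$ in this order maps the first vacuum to the second. For $n=2j$ this product equals $\prod_{i=1}^j\psi_{1-2i}\psi_{2i-1}$, and it enters $W^j$ with the coefficient $j!\prod_iF_{2i-1}$. For $n=2j+1$ it equals $(-1)^j\psi_0\prod_{i=1}^j\psi_{-2i}\psi_{2i}$, and it enters $\Sigma W^j$ with the coefficient $(-1)^jj!\prod_iF_{2i}$. In both cases
\begin{equation}
\cL_n[1]=\kappa_n.
\label{L1}
\end{equation}
This value was checked by computer for $n\le9$ in~\cite{LP}.

For $m\ge1$ the operator $Q^{(n)}$ commutes with $T(x)$ at $\ve=0$, by Lemma~\ref{lem:comm}. Hence (\ref{QL}) is zero or singular at $u=u_{mn}$. By what we have proved, it is a multiple of $P_{(m^n)}$. Then (M3) shows that
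$$
\cL_n\bigl[(z_1\cdots z_n)^mP_\mu(z^{-1})\bigr]=0\qquad\text{for }\mu\ne(m^n).
$$
Thus $\cL_n$ annihilates every element of the basis in (M4) except $1$. With (\ref{L1}) this means that $\cL_n[\phi]=\kappa_n[\phi]_0$. Now (M3) and (M4) give (c). Since $P_{(m^n)}(z)=(z_1\cdots z_n)^m$, part (b) follows from (c) and (\ref{QL}). It also gives the existence claim in (a), which finishes the proof.

\medskip
\textbf{Remark 4.} If $\lambda$ has exactly $n$ rows, then $P_\lambda(z)=(z_1\cdots z_n)^{\lambda_n}P_{\lambda-(\lambda_n^n)}(z)$, and the last partition has fewer rows. Iterating (\ref{all}) expresses every $P_\lambda$ as a constant term built from $\Pi$ and the weights in (\ref{Ln}). For $|q|<1$ such iterated integrals, with a weight made of infinite products, were given in~\cite{AOS}. The present form remains valid on the unit circle away from roots of unity, as does the rectangular formula of~\cite{LP}.

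\section{Some consequences}
\label{sec:appl}

\subsection{Operators with both chiralities}

Define $|h'\rangle$ by substituting $(d^-_{-k}-d^+_{-k})/A_k$ for $c_k$ and applying the result to $|1\rangle$. General descendants are labeled by $\cA\otimes\cA$, through the matrix elements $\langle h|t_u(X)|h'\rangle$, where $t_u(X)=t_u(x_1)\cdots t_u(x_N)$. We claim that this labeling is injective if and only if $u\notin\pm q^\Z$. So the Kac points are the only degenerate points, as expected in~\cite{LP}.

The necessity follows from Theorem~\ref{th:null}. For the sufficiency we use the cluster argument of~\cite{FL}. For $h\in\cA_L$,
$$
\lim_{\Lambda\to\infty}\Lambda^{-L}\langle h|t_u(\Lambda X)t_u(Y)|h'\rangle
=J^h_u(X)\,\langle1|t_u(Y)|h'\rangle
=u^{\#Y}J^h_u(X)\,J^{h'}_{1/u}(Y^{-1}).
$$
Suppose that $\sum h_i\otimes h'_i$ has zero form factors, where the $h_i$ are homogeneous and linearly independent, and $h'_i\ne0$. Take the limit with $L$ the largest level of the $h_i$. Since $\cK(u)=0$, the corresponding $h'_i$ lie in $\cK(1/u)=0$, a contradiction.

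\subsection{Descendants of the unit operator}

The unit operator has $u=u_{11}=-1$. By Theorem~\ref{th:null} its chiral descendants have the character $\prod_{k\ge2}(1-x^k)^{-1}$ of the Virasoro vacuum module. At level $4$ there are $p(3)=3$ null vectors. The image of $\Sigma$ gives only $c_1^4$ and $c_1c_3$. The third one is supplied by $\langle1|W$. Modulo the first two it is a combination of $c_4$, $c_1^2c_2$ and $c_2^2$, and the cases $N=1,2$ of (\ref{J}) fix it to be
$$
c_4-c_1^2c_2-\tfrac12(q-q^{-1})c_2^2.
$$

\subsection{Roots of unity}

The definition (\ref{J}) makes sense for every $q\ne0$, and we have
\begin{equation}
\max_{u_{mn}=u}p(L-mn)\ \le\ \dim\cK(u)_L\ \le\ \sum_{u_{mn}=u}p(L-mn),
\label{bounds}
\end{equation}
with both bounds zero if there is no such pair $(m,n)$. The upper bound follows from Theorem~\ref{th:det}, because the corank of a matrix is at most the order of the zero of its determinant. For the lower bound, put $u=u_{mn}(q)$. The linear equations defining $\cK(u)_L$ then have coefficients in $\C[q^{\pm1}]$, and their rank cannot increase under specialization. So the degenerate points, and the first degenerate level at each of them, are known for all $q$.

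It is natural to ask whether the lower bound is always attained, as it is in (\ref{main}). It is not. Take $q=\e^{-\i\pi/6}$, that is $b^2=5$, and $u=-\i$. The only labels of this point with $mn\le4$ are $(1,4)$ and $(4,1)$. By Theorem~\ref{th:mac} and continuity in $q$, the coefficients of $z^4$ in
$$
\exp\sum_{k>0}(-1)^{k-1}(1-q^{-k})\frac{c_kz^k}k
\qquad\text{and}\qquad
\exp\sum_{k>0}\bigl((-1)^k-q^{-k}\bigr)\frac{c_kz^k}k
$$
are both null vectors. They contain $c_2^2$ with the same coefficient $(1-q^{-2})^2/8\ne0$, and $c_4$ with the opposite coefficients $\mp(1-q^{-4})/4\ne0$. So they are linearly independent, and $\dim\cK(-\i)_4=2$, while the lower bound is $1$. The restriction on $q$ in Theorem~\ref{th:null} therefore cannot be dropped.

\section{Conclusion}

For $q$ not a root of unity, the singular vectors and the chiral null vectors of the free field construction are now known completely. The singular vectors are the rectangular Macdonald polynomials. The null vectors are the images of two consecutive screening operators. At each Kac point the chiral operators have the character $(1-x^{mn})\prod_{k\ge1}(1-x^k)^{-1}$ of a degenerate Virasoro module.

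Two problems are left unsolved here. At roots of unity we have the determinant and the bounds (\ref{bounds}), but not the exact dimensions. For operators with both chiralities we have found where relations exist, but have not listed them. Such a list would have to take into account the resonance identities of~\cite{LP,LP2}.

\begin{thebibliography}{99}

\bibitem{Smirnov} F.~A.~Smirnov, \emph{Form factors in completely integrable models of quantum field theory}, World Scientific, 1992.

\bibitem{BBS} O.~Babelon, D.~Bernard and F.~A.~Smirnov, Null-vectors in integrable field theory, Commun. Math. Phys. 186 (1997) 601, arXiv:hep-th/9606068.

\bibitem{JMS} M.~Jimbo, T.~Miwa and F.~Smirnov, Fermionic structure in the sine-Gordon model: form factors and null-vectors, arXiv:1105.6209.

\bibitem{Nakayashiki} A.~Nakayashiki, The chiral space of local operators in $SU(2)$-invariant Thirring model, arXiv:math/0303192.

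\bibitem{FL} B.~Feigin and M.~Lashkevich, Form factors of descendant operators: free field construction and reflection relations, J. Phys. A 42 (2009) 304014, arXiv:0812.4776.

\bibitem{LP} M.~Lashkevich and Y.~Pugai, Form factors in sinh- and sine-Gordon models, deformed Virasoro algebra, Macdonald polynomials and resonance identities, Nucl. Phys. B 877 (2013) 538, arXiv:1307.0243.

\bibitem{MY} K.~Mimachi and Y.~Yamada, Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials, Commun. Math. Phys. 174 (1995) 447.

\bibitem{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata and S.~Odake, A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions, Lett. Math. Phys. 38 (1996) 33, arXiv:q-alg/9507034.

\bibitem{LP2} M.~Lashkevich and Y.~Pugai, Form factors of descendant operators: resonance identities in the sinh-Gordon model, arXiv:1411.1374.

\bibitem{LP3} M.~Lashkevich and Y.~Pugai, Form factors of descendant operators: reduction to perturbed $M(2,2s+1)$ models, arXiv:1412.7509.

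\bibitem{BP} P.~Bouwknegt and K.~Pilch, The deformed Virasoro algebra at roots of unity, Commun. Math. Phys. 196 (1998) 249.

\bibitem{Ohkubo} Y.~Ohkubo, Kac determinant and singular vector of the level $N$ representation of Ding--Iohara--Miki algebra, arXiv:1706.02243.

\bibitem{Jantzen} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem{KR} V.~G.~Kac and A.~K.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{AOS} H.~Awata, S.~Odake and J.~Shiraishi, Integral representations of the Macdonald symmetric polynomials, Commun. Math. Phys. 179 (1996) 647.

\end{thebibliography}

\end{document}
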